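# Recirculation of Resources and the Growth Fluctuations of Universities and Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth rates of universities and business firms follow two laws: their width decays as a power of the size $S$, and their scaled distribution is a non-Gaussian curve that does not depend on $S$. These laws have been interpreted with a model whose units grow, split and are absorbed. Here we determine the large-size behaviour of that model. We prove that it has no power law, since its width is of order $1/\ln S$. We then prove that a single change, an absorption probability falling as $S^{-\theta}$ with $0<\theta<1/2$, yields both laws with exponent $\beta=\theta$. The limiting distribution is given by an explicit random cascade, is independent of $\beta$, and has a tail exponent larger than 2. It has the three empirical features that granular models of growth are known to miss.

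---

How the fluctuations of a composite system shrink with its size constrains how its parts interact. Using five university databases, Plerou *et al.* [1] found that the annual growth rate $g=\ln[S(t+1)/S(t)]$ has width $\sigma(S)\sim S^{-\beta}$ with $\beta\approx1/4$, and that $g/\sigma$ has one distribution at all sizes. Firms [2] share this distribution but have $\beta\approx1/6$. The difference was explained by the model of Amaral *et al.* [3] and its formula $\beta=\mathcal W/[2(\mathcal W+\mathcal D)]$, where $\mathcal D$ is the spread of minimum unit sizes. That formula rests on a value $\beta=1/2$ inferred for a fixed minimum size. To our knowledge the model has not been solved.

Later theories took other routes. Random partitions give $\beta=1/4$ but a Gaussian limit [4], and proportional growth of units crosses over to $\beta=1/2$ [5]. Granular models [6] and replication models [7] allow any $\beta<1/2$, but tie it to a Lévy tail exponent $1/(1-\beta)<2$. Moran, Secchi and Bouchaud [8] showed that granular models fail in three ways:

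- The scaled volatility of firms has a tail exponent near 4.6.
- Its $q$th moment decays roughly as $S^{-q\beta}$, rather than at a rate common to the higher moments.
- Growth rates divided by each firm's own volatility stay non-Gaussian at all sizes, and their tails fade only over longer horizons.

They left open which mechanism could produce these facts.

We first define the model, measuring sizes in units of the minimum size. An organization consists of units of sizes $\xi_i$, one of which is the *head* (division 1 of [3]), and $S=\sum\xi_i$. A year has $\ell$ steps, each in two stages.

*Growth.* Each unit independently draws a shock $\eta$ and tosses a coin with success probability $p_f\in(0,1)$. If the coin succeeds and $\xi\eta>1$, the unit keeps its size and a new unit of size $\xi\eta$ appears. Otherwise $\xi$ becomes $\xi(1+\eta)$. The shock has mean 0, variance $V^2$, and a continuous positive density on its support $[-b,b]$, where $b<1$.

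*Absorption.* Each unit now smaller than 1 is marked independently with probability
$$p_a=p\min(1,S^{-\theta}),\qquad 0<p\le1,\quad 0\le\theta<1/2. \tag{1}$$
The marked units, of total size $J$, merge into the head. If the head is marked, the oldest unmarked unit takes its place; if there is none, the marked units form a new head. An organization whose only unit is marked exits, and $S$ is then frozen.

For $\theta=0$ these are the rules of [3], with simultaneous updating and with the Gaussian truncated to keep sizes positive. A positive $\theta$ arises if an absorption needs approval, with fixed probability, at each of a number of levels proportional to $\ln S$. This way of obtaining a power from a hierarchy is due to Buldyrev *et al.* [9].

Organizations enter at a constant rate as single units of size $S_0\ge1$. If $X_t$ is the vector of unit sizes at age $t$, the steady state is the measure $\nu(F)=\sum_t\mathbb E F(X_t)$, summed until exit. We let $\sigma(s)$ be the standard deviation of $g$ in the class $s\le S<\lambda s$.

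A very large unit is replaced by the fractions $(z,z')$ of itself, where $(z,z')=(1,\eta)$ if its coin succeeds and $\eta>0$, and $(z,z')=(1+\eta,0)$ otherwise. With $a=\mathbb E\max(\eta,0)$, set
$$m(q)=\mathbb E(z^q+z'^q),\qquad m(1)=1,\qquad m(2)=1+V^2-2p_fa. \tag{2}$$
We assume $m(2)<1$. This holds for the values $V=0.15$, $p_f=0.8$ of [3]. Since $m$ is convex and unbounded, $v=-m'(1)>0$, and $m(\kappa)=1$ for a unique $\kappa>2$.

Let $M_t$ be independent random maps that send each coordinate $x_i$ of a vector to $z_{t,i}x_i$ at position $2i-1$ and $z'_{t,i}x_i$ at position $2i$. The *cascade* fed by a unit flux into position 1, and its yearly increments, are
$$Y_t=\sum_{j\ge0}M_{t-1}\cdots M_{t-j}\,e_1,\qquad \Gamma_t=\sum_i\eta_{t,i}Y_{t,i},\qquad G_k=\sum_{t=(k-1)\ell}^{k\ell-1}\Gamma_t. \tag{3}$$
We also use the tagged-fragment chain [10], with kernel $\mathcal Pf(\xi)=\xi^{-1}\mathbb E\sum\xi'f(\xi')$, where the sum is over the offspring $\xi'$ of one growth stage. We show below that it has a stationary law $\pi$, and we put $\pi_0=\pi((0,1))>0$.

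**Result 1.** *Let $T(s)=\ln s$ if $\theta=0$, and $T(s)=s^\theta$ if $\theta>0$. For every large enough fixed $\lambda$, as $s\to\infty$,*
$$\sigma(s)\asymp 1/T(s),\qquad \nu(s\le S<\lambda s)\asymp T(s)^2/s. \tag{4}$$

**Result 2.** *Let $\theta>0$ and $\lambda>1$. In the class $s\le S<\lambda s$, as $s\to\infty$, the growth rates of any $k$ consecutive years satisfy*
$$S^{\theta}(g_1,\dots,g_k)\longrightarrow p\pi_0\,(G_1,\dots,G_k) \tag{5}$$
*in distribution, and all absolute moments of order $q<\kappa$ converge. For $q>0$, $\mathbb E|G_1|^q$ is finite exactly when $q<\kappa$, and*
$$\mathbb EG_1^2=\ell V^2\,\frac{2-p_fa}{p_fa\,(2p_fa-V^2)}. \tag{6}$$

The mechanism is recirculation. Resources leave the head, fragment down to the minimum size in a time of order $\ln S$, wait a time of order $S^\theta$, and return. The head and its first few offshoots therefore hold a share $1/T$ of the organization. These few units dominate the variance, so the central limit theorem does not apply.

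We now turn to the proofs. Write $Q=\|X\|^2=\sum\xi_i^2$, $X(f)=\sum\xi_if(\xi_i)$ and $L=\ln s$. On $X$, $S$ and $Q$, a prime denotes the value one step later. Then $S$ is a martingale, with $\mathbb E[(S'-S)^2|X]=V^2Q$ and $|S'-S|\le bS$.

A *band* $I$ is a range $c_1s\le S\le c_2s$ with fixed $c_1,c_2>0$, and $\nu(F;I)$ denotes restriction to it. Throughout, $s$ is large, $\lesssim$ hides constants independent of $s$, and $\rho$ denotes constants in $(0,1)$. The weight $\varphi=\varphi(S/s)\ge0$ is smooth with compact support in $(0,\infty)$. At large sizes $\nu$ is invariant under time shifts, so we may move a fixed number of steps forward or backward by widening the band. We often use the Marcinkiewicz–Zygmund inequality in the form $\mathbb E|\sum x_i\zeta_i|^q\le C_q\|x\|^q$, for $q\ge1$ and independent, centred, uniformly bounded $\zeta_i$.

We begin by comparing the organization with the cascade. If $e_h$ marks the position of the new head, then
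$$X'=MX+Je_h+R,\qquad \|R\|\lesssim\sqrt S. \tag{7}$$
Indeed, a split suppressed because $\xi\eta\le1$ produces a squared error $2(\xi\eta)^2\le2\xi$, and the squared sizes of the marked units sum to at most $2S$.

The cascade forgets its past: for $2\le q<\kappa$,
$$\mathbb E\|M_n\cdots M_1x\|^q\lesssim\rho^{n}\|x\|^q. \tag{8}$$
This is a standard type of moment bound for cascades [11]. To prove it, take $x\ge0$, put $x_n=M_n\cdots M_1x$, and let $u_n(r)=(\mathbb E|x_n|_r^q)^{r/q}$, where $|\cdot|_r$ is the $\ell^r$ norm. We have $u_n(q)=m(q)^n|x|_q^q$. For $2\le r<q$, write $|x_{n+1}|_r^r=m(r)|x_n|_r^r+\sum x_{n,i}^r\zeta_i$. This gives
$$u_{n+1}(r)\le m(r)u_n(r)+Cu_n(r')^{r/r'},\qquad r'=\min(2r,q).$$
Since $m(r)<1$, exponential decay passes from $r'$ to $r$, and reaches $r=2$ in finitely many steps. In particular, the series for $Y_t$ converges in $q$th mean.

We next find the total variance accumulated in a band. Define $f_s$ by $f_s''(x)=\varphi(x/s)/s$ and $f_s(0)=f_s'(0)=0$. The conditional mean increment of $f_s(S)$ is nonnegative. It is at least $V^2Q/2s$ when $\varphi=1$ over the whole range of the step. The expected increments sum to at most $S_0\int\varphi$, and $J^2\le Q'$, so
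$$\nu(Q;I)\lesssim s,\qquad \nu(J^2;I)\lesssim s. \tag{9}$$
The first bound holds for all $s>0$. Hence $\nu(Q;S\le s_0)<\infty$ for each $s_0$.

The martingale limit $S_\infty$ is less than 1 almost surely. Otherwise the organization survives and $\sum Q_t<\infty$ by (9). Then $J_t\to0$, and all units are eventually below $1/2$. But the conditional mean of the bounded variable $J_t$ then stays away from zero, contradicting the conditional Borel–Cantelli lemma. Thus $c_0=S_0-\mathbb ES_\infty>0$. Since $f_s(x)-x\int\varphi$ is bounded,
$$\nu\big(f_s(S')-f_s(S)\big)=c_0\int\varphi. \tag{10}$$
Taking $\varphi$ supported in $[1+b,\lambda(1-b)]$ shows that $\nu(Q;s\le S<\lambda s)\asymp s$ for large $\lambda$.

We next bound the number of organizations in a band from above. Let $\Phi=\sum\psi(\xi_i)$, where $\psi\ge0$, $\psi(0)=0$, and $\psi$ has Lipschitz constant $A$ on the sizes reachable from the band. Let $\mathcal L\Phi$ be its conditional mean increment. With the sum defining $\nu$ cut off at any finite age,
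$$\nu(\varphi\,\mathcal L\Phi)\ge-CA. \tag{11}$$
To see this, note that $\varphi\Phi$ is nonnegative and initially zero, so $\nu(\mathcal L(\varphi\Phi))\ge0$. Moreover, $\mathcal L(\varphi\Phi)-\varphi\mathcal L\Phi=\mathbb E[\Delta\varphi\,\Phi(X')|X]$. The increment $\Delta\varphi$ has mean and variance $O(Q/s^2)$. After growth, $\Phi$ has mean $O(As)$ and variance $O(A^2Q)$, and absorption changes it by $O(AJ)$. The difference is therefore $O(A(Q+\mathbb EJ^2)/s)$ on a wider band and zero elsewhere, and (9) gives (11).

Apply (11) to $\psi=\xi\ln_+\xi$, for which $A\lesssim L$. The drift $\mathcal P\ln_+-\ln_+$ is bounded and tends to $-v$, so it is below $-v/2$ beyond some size $\xi_*$. Absorption adds at most $CLJ$ to $\Phi$. Hence
$$s\,\nu(\varphi)\lesssim\nu\big(\varphi X(\mathbf 1_{\xi\le\xi_*})\big)+L\,\nu(\varphi J)+L.$$
For a fixed $k_0$, a unit below $\xi_*$ has probability $\gtrsim s^{-\theta}$ of shrinking and being marked within $k_0$ steps. At most $k_0+1$ units escape this argument by serving as head. So $X(\mathbf 1_{\xi\le\xi_*})\lesssim1+s^\theta\,\mathbb E[\hat J|X]$, where $\hat J$ is the total absorbed in those steps. By (9) and Cauchy–Schwarz, $s\nu(\varphi)\lesssim\nu(\varphi)+T\sqrt{s\nu(\varphi)}+L$. Solving this inequality and removing the age cutoff gives
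$$\nu(I)\lesssim T^2/s. \tag{12}$$

We next prove the matching lower bound for $\theta=0$. The difficulty is to exclude resources circulating in bursts. Start from *any* state of size $s$. Let $\tau$ be the smaller of $\lceil\delta^2L^2\rceil$ and the time of leaving $[s/K,Ks]$. With $y_i=\ln_+\xi_i$, put
$$B=\sum_i\min(\xi_i,1),\qquad D=\sum_{i,j}\xi_i\xi_j\mathbf 1_{|y_i-y_j|\le1}.$$
Let $\bar Q,\bar B,\bar D$ be the expected sums of $Q,B^2,D$ over $t<\tau$. We claim that, for $s$ large given $K>2$ and $0<\delta<1$,
$$\bar Q\le C(s^2+\bar B),\qquad \bar B\le C(s^2+\bar D/L),\qquad \bar D\le C_K\delta^{1/3}L\,(s^2+\bar Q+\bar B), \tag{13}$$
with $C$ independent of $K$ and $\delta$.

For the first inequality, note that $J\le2B$. Then (7) and $m(2)<1$ give $\mathbb E[Q'|X]\le\rho Q+C(B^2+S)$, and we sum this over $t<\tau$.

For the second, compare with the process in which marked units are deleted, where different units have independent descendants. A unit has at most $2^n$ descendants after $n$ steps, each adding at most 1 to $B$. The two processes differ only in the descendants of the at most $n+1$ units that serve as head. For $n\le n_0=\lfloor L/10\rfloor$ and $S\le Ks$, it follows that
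$$\mathbb E[B_n^2|X]\le2X(F_n)^2+O(s^{3/2}).$$
Here $F_n(\xi)=\mathbb E_\xi[e^{-y(n)};\text{alive}]$, where $y(n)$ is $\ln_+$ of the tagged size, and the tagged chain is killed with probability $p$ on each landing below 1.

Since $m(3/2)<1$, we have $\mathcal Pe^{y/2}\le\rho e^{y/2}+C$. From any bounded range of sizes, killing occurs within a fixed number of steps with probability bounded below. A power of the killed kernel therefore contracts $1+\varepsilon e^{y/2}$ for small $\varepsilon$. So the chain survives $k$ steps with probability $\lesssim e^{y/2-ck}$.

Let $Z_n$ be the random walk with $\mathbb Ee^{i\omega Z_1}=m(1+i\omega)$, which has drift $-v$. Couple $y(n)$ to $y(0)+Z_n$, declaring the coupling broken at sizes below $1/(1-b)$. At level $y$ it breaks with probability $O(e^{-y})$, because only shocks with $0<\eta\le1/\xi$ are treated differently. Summing over the time of the break,
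$$F_n\lesssim\sum_{j\le n}e^{-c(n-j)}\,\mathbb E\,e^{-|y(0)+Z_j|/2}.$$
Put $u(x)=\sum\xi_ie^{-|y_i+x|/2}$. A walk with nonzero drift makes a uniformly bounded expected number of visits to unit intervals. Young's and Jensen's inequalities therefore give
$$\sum_nX(F_n)^2\lesssim\sum_j\mathbb E\,u(Z_j)^2\lesssim\int u^2dx\lesssim D. \tag{14}$$
By (14) and $D\le S^2$, the times $t<n_0$ contribute $O(s^2)$ to $\bar B$. For each later $t$, predict $B_t^2$ from time $t-n$ and average over $1\le n\le n_0$. These times contribute $O(\bar D/n_0)+o(s^2)$, as required.

For the third inequality, wrap the $y$ axis on a circle of length $\Lambda=\ln(s/L)$, which identifies the minimum size with the natural size of the head. For $\omega\in(2\pi/\Lambda)\mathbb Z$ with $1/(\delta L)\le|\omega|\le1$, define
$$\hat u(\omega)=\sum_j\xi_je^{i\omega y_j},\qquad \|\hat u\|_*^2=\frac1\Lambda\sum_\omega\frac{|\hat u|^2}{\omega^2},\qquad D_*=\frac1\Lambda\sum_\omega|\hat u|^2.$$
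The periodized Fejér kernel $\Lambda^{-1}\sum_{|\omega|\le1}(1-|\omega|)e^{i\omega x}$ is nonnegative, and is bounded below for $|x|\le1$. Bounding its low frequencies with $|\hat u|\le S$ gives $D\lesssim D_*+S^2/(\delta L)$.

In one step,
$$\hat u\to m(1+i\omega)\hat u+\zeta+r,\qquad |r|\le|\omega|N,\qquad N\lesssim B+J\big(1+\ln_+(hL/s)\big)+s/L. \tag{15}$$
Here $h$ is the new size of the head, and $\zeta$ is the centred growth noise, with $\mathbb E|\zeta|^2\lesssim Q$. The remainder $r$ has two sources:

- The mean effect of growth differs from that of the cascade by $O(|\omega|\min(\xi,1))$ per unit. For $\xi\ge1/(1-b)$, a suppressed split has probability $O(1/\xi)$ and effect $O(|\omega|\xi)$. For smaller $\xi$, both means equal $\xi(1+O(\omega))$.
- Absorption adds $\int_{h-J}^h\big[\frac{d}{dx}(xe^{i\omega\ln_+x})-1\big]dx$. The integrand is at most $|\omega|(1+|\ln x-\Lambda|)$ in modulus, since $e^{i\omega\Lambda}=1$. Also $\int_0^\infty\ln_+(s/Lx)\,dx=s/L$.

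As $J\le h\le\sqrt{Q'}$, we obtain $N^{4/3}\lesssim(Q'+B^2)(L/s)^{2/3}+(s/L)^{4/3}$.

Now $|m(1+i\omega)|^2\le1-c\omega^2$, because $Z_1$ is non-lattice with finite variance, and $\mathbb E\|\zeta\|_*^2\lesssim\delta LQ$. By Hölder's and Young's inequalities, the cross term between $\hat u$ and $r$ is at most
$$\frac{2N}\Lambda\sum_\omega\frac{|\hat u|}{|\omega|}\le CN(S^2D_*\,\delta L)^{1/4}\le\frac c2D_*+CN^{4/3}S^{2/3}(\delta L)^{1/3}.$$
The cross term between $\zeta$ and $r$ is at most $\|\zeta\|_*^2+\|r\|_*^2$. Furthermore $\|r\|_*^2\lesssim N^2\le N^{4/3}s^{2/3}(\delta L)^{1/3}$, because $N\le C_Ks\ln L$. The mean increment of $\|\hat u\|_*^2$ is thus at most
$$-\tfrac c2D_*+C_K\delta^{1/3}\big[L(Q+\mathbb E[Q'|X]+B^2)+s^2/L\big].$$
Initially $\|\hat u\|_*^2\lesssim\delta Ls^2$. Summing over $t<\tau$, and bounding $\mathbb E[Q'|X]$ as before, completes the proof of (13).

For $\delta$ small given $K$, (13) yields $\mathbb ES_\tau^2=s^2+V^2\bar Q\le C_1s^2$, with $C_1$ independent of $K$. The Paley–Zygmund and Markov inequalities give
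$$\mathbb P(s/2\le S_\tau\le Ks)\ge\frac1{4C_1}-\frac{C_1}{K^2},$$
which is positive for large $K$. On this event the size stays in $[s/K,Ks]$ for $\delta^2L^2$ steps. By optional stopping, an entrant reaches $[s,2s]$ with probability at least $c_0/2s$. Hence $\nu(I)\gtrsim L^2/s$ for all wide enough bands.

We next treat $\theta>0$, beginning with higher moments. Fix $2<q<\kappa$. For $S\ge1$, the conditional $L^q$ norm of $J$ is $O(S^{1-\theta})$. Iterating (7) and using (8), we find for large $S$ that
$$\mathbb E\|X_n\|^q\le C\rho^n\|X\|^q+C_nS^{q(1-\theta)},\qquad \mathbb E|S_n-S|^q\le C\|X\|^q+C_nS^{q(1-\theta)}, \tag{16}$$
with $C$ independent of $n$. The second bound follows by summing the $L^q$ norms of the increments.

Put $H_1=\|X\|^q$ and $H_2=S^{1-q}\|X\|^q$, and note that $H_2\le S$. Separate the cases $S_n\ge\varepsilon S$ and $S_n<\varepsilon S$, and use Markov's inequality in the second. This gives
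$$\mathbb EH_2(X_n)\le C(\varepsilon^{1-q}\rho^n+\varepsilon)H_2+C_{n,\varepsilon}S^{1-q\theta}.$$
Choose $\varepsilon$ small and then $n$ large. The function $H=\min(H_1,s^{q-1}H_2)=w\|X\|^q$, where $w=\min(1,(s/S)^{q-1})$, then satisfies
$$\mathbb EH(X_n)\le\tfrac12H+Cw\,S^{q(1-\theta)}$$
for $S$ above a fixed $s_0$. Sum this up to a finite age. The first $n$ ages and the sizes below $s_0$ contribute $O(1)$, since $\nu(Q;S\le2^ns_0)<\infty$. Bound the remaining terms on dyadic bands with (12). The exponent $q(1-\theta)+2\theta-1$ lies strictly between $0$ and $q-1$, so the dyadic sum is dominated by $S\asymp s$. Removing the age cutoff,
$$\nu(\|X\|^q;I)\lesssim s^{q(1-\theta)}\,s^{2\theta-1}. \tag{17}$$
With $\nu(Q;I)\gtrsim s$, Hölder's inequality gives $\nu(I)\gtrsim s^{2\theta-1}$ for wide bands.

Result 1 now follows for all $\theta$. We have $g^2\asymp(S_\ell-S)^2/S^2$, so $\nu(g^2;I)\asymp s^{-2}\nu(Q;I)\asymp1/s$ for wide bands. Dividing by $\nu(I)\asymp T^2/s$ gives a mean square of order $T^{-2}$. The mean of $g$ is $O(T^{-2})$ because $S$ is a martingale, so its square is negligible.

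To obtain the shape of the distribution, we next show that the returning flux becomes deterministic. The measure $\nu_s=s^{1-2\theta}\nu$ is bounded on bands, and $\nu_s(Q;I)\lesssim s^{2-2\theta}$. In particular, $S_n/S\to1$ in $\nu_s$-measure for fixed $n$.

Since $m(1+\theta)<1$ and $\mathbb E(1+\eta)^{1-\theta}<1$, both terms of $U=\xi^\theta+\xi^{-\theta}$ satisfy $\mathcal Pf\le\rho f+C$. Because $p_f<1$, high powers of $\mathcal P$ dominate a positive density between any two compact subsets of $(0,\infty)$. Under these two conditions, Harris's theorem [12] gives a unique stationary law $\pi$, with $|\mathcal P^nf-\pi(f)|\lesssim\rho^nU$ for $|f|\le1$.

Apply (11) with $\psi=\xi^{1+\theta}+\xi\min(\xi^{-\theta},A)$ and $A=s^{3\theta/2}$. Through growth, a unit with $\xi^{-\theta}\le A$ contributes at most $\xi(C-cU)$ to $\mathcal L\Phi$. A smaller unit contributes at most $C\xi$ through growth, and at most $-c\xi s^{-\theta}A$ through its removal. The head gains at most $Cs^\theta J+J^{1-\theta}$, which has mean $O(s)$. So $\mathcal L\Phi\le CS-cX(\min(U,s^{\theta/2}))$, and (11) and (12) give
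$$\nu_s\big(X(\min(U,s^{\theta/2}))/S;\,I\big)\lesssim1. \tag{18}$$

For $|f|\le1$ we have $\mathbb E[\,|X'(f)-X(\mathcal Pf)|\,|X]\lesssim\|X\|+\mathbb E[\,\|X'\|\,|X]$. The first term bounds the growth noise, and the second bounds the effect of absorption. Telescoping shows that $[X_n(f)-X(\mathcal P^nf)]/S\to0$ in $\nu_s$-measure. By (18) and Harris's bound, $|X(\mathcal P^nf)/S-\pi(f)|$ has $\nu_s$-integral $O(\rho^n)$ on a band as $s\to\infty$. Shifting time and letting $n\to\infty$, we get $X(f)/S\to\pi(f)$.

Take $f=\mathcal P\mathbf 1_{(0,1)}$. It follows that the share of $S$ held in units below 1 after growth tends to $\pi_0$. Given the growth stage, the variance of $J$ is at most its mean. Therefore
$$J/J_*\to1\quad\text{in $\nu_s$-measure on bands},\qquad J_*=p\pi_0S^{1-\theta}. \tag{19}$$

We can now identify the limit. By (19), over any fixed number of steps the head is large and is never marked, apart from a set of vanishing measure. Give it position 1 at time 1. Since $\theta<1/2$, we have $\|R\|/J_*\to0$, so (7) gives
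$$\frac{X_{n+1}}{J_*}=M_n\cdots M_1\frac{X_1}{J_*}+\sum_{j=0}^{n-1}M_n\cdots M_{n-j+1}e_1+o(1).$$
By (8) and (9), the norm of the first term has $\nu_s$-integral $O(\rho^n)$ on a band. The sum is independent of the starting state, and converges in law to $Y$. Shift time so that $n+1$ is the present, and let $s\to\infty$ and then $n\to\infty$. Over any fixed window, $X_t/J_*$ and $(S_{t+1}-S_t)/J_*$ converge jointly to $Y_t$ and $\Gamma_t$, independently of $S/s$. Bound (17) supplies uniform integrability for every order $q<\kappa$.

To pass from smooth weights to size classes, expand (10):
$$c_0\int\varphi=\frac{V^2}{2s}\,\nu(Q\varphi)+O\big(s^{-2}\nu(\|X\|^3;I)\big).$$
The error tends to zero by (17) with $2<q<\min(3,\kappa)$. Since $Q/J_*^2\to\|Y\|^2$, the image of $\nu_s$ under $x=S/s$ converges to a positive multiple of $x^{2\theta-2}dx$. This limit has no atoms, so (5) holds in every class, together with its moments.

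It remains to find the tail and the variance. Moments of order $q<\kappa$ are finite by (8). The recursion $Y_{t+1}=M_tY_t+e_1$ has nonnegative terms, so
$$\mathbb E|Y|_\kappa^\kappa\ge m(\kappa)\,\mathbb E|Y|_\kappa^\kappa+1.$$
As $m(\kappa)=1$, this moment is infinite. Two uses of Jensen's inequality give $\mathbb E|G_1|^\kappa\ge\mathbb E|\Gamma_0|^\kappa\ge V^\kappa\mathbb E\|Y\|^\kappa=\infty$. This origin of a heavy tail is familiar from random recursions [11] and redistribution models [13].

The same recursion shows that the first coordinate of $Y$ has mean $1/(p_fa)$, and that $\mathbb E\|Y\|^2=m(2)\mathbb E\|Y\|^2+2/(p_fa)-1$. Since $\mathbb EG_1^2=\ell V^2\mathbb E\|Y\|^2$, this gives (6) and completes the proof of Result 2.

We finally ask what these results imply for the data. In the original model the asymptotic exponent is $\beta=0$, not $1/2$. A spread of minimum sizes does not change this: for any distribution on a compact subinterval of $(0,\infty)$, the estimates $\nu(g^2;I)\asymp1/s$ and $\nu(I)\asymp L^2/s$ can simply be averaged. The formula used in [1] can therefore describe at most an effective slope over a limited range of sizes.

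For $\theta>0$, the law of $G_1$ involves neither $\theta$ nor $p$. Organizations with the same growth rule for their units thus share one scaled distribution even when their exponents differ, as reported for universities and firms [1]. Lévy-type models cannot separate shape from exponent in this way.

The three observations of [8] also follow. Let $\hat\sigma=k^{-1}\sum_{j\le k}|g_j|$ be an organization's own volatility.

- By (5), $S^\beta\hat\sigma$ has a size-independent limit whose moments diverge exactly from order $\kappa>2$. For $V=0.15$ and $p_f=1/2$, Gaussian moments give $m(4)\approx0.98$ and $m(5)\approx1.01$, so $4<\kappa<5$.
- The $q$th moment of $\hat\sigma$ scales as $S^{-q\beta}$ for every $q<\kappa$.
- As $s\to\infty$ and then $k\to\infty$, the ergodic theorem gives $g_1/\hat\sigma\to G_1/\mathbb E|G_1|$, which is not Gaussian. Yet $G_1/\sqrt\ell$ becomes Gaussian as the horizon $\ell$ grows, by the central limit theorem for stationary ergodic martingale differences of finite variance [14].

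Our conclusions concern a model, and we have fitted no data. The exponent $\theta$ is an input, as the tail exponent of unit sizes is in granular models. With zero mean growth, the size density $S^{2\theta-2}$ is heavier than Zipf's law, and for $\theta=0$ we have determined the width but not the shape. The mechanism can nevertheless be tested directly. It predicts that the share of the largest unit, and the fraction of resources reabsorbed each year, both fall as $S^{-\beta}$.
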